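\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hd}[1]{\smallskip\noindent{\bf #1}\quad}

\title{Global well-posedness of the 3-D reduced magnetohydrodynamic equations with only transverse dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional reduced magnetohydrodynamic equations with equal viscosity and resistivity and with no dissipation along the guide field. The boundary conditions are either periodic or those of Parker's model of a coronal loop. First, we prove that strong solutions are global and unique for data of any size, and that smooth solutions stay smooth. Second, we obtain a bounded absorbing set. Third, we deduce the existence of large global smooth solutions of the full 3-D magnetohydrodynamic equations which vary slowly along a strong field.
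\end{abstract}

\section{Introduction}

A plasma in a strong magnetic field varies much more slowly along the field than across it. Kadomtsev and Pogutse \cite{KP} and Strauss \cite{S} used this fact to replace magnetohydrodynamics (MHD) by the reduced MHD equations. In this model each plane across the field carries a two-dimensional incompressible flow, and Alfv\'en waves couple the planes. It plays for plasmas the role that the primitive equations play for the atmosphere. It is a standard model for tokamaks, for Alfv\'enic turbulence \cite{GS}, and for the heating of the solar corona by the mechanism of Parker \cite{P} (see, e.g., \cite{LS,RVED}).

For solutions that do not vary along the field, the model is the 2-D MHD system, which is globally well-posed \cite{ST}. In three dimensions, Guillard \cite{Gu} studied its derivation as a singular limit, and Besse and Cheverry \cite{BC} obtained global weak solutions as limits of compressible flows. For the full MHD system near a constant field, global smooth solutions were constructed by Bardos, Sulem and Sulem \cite{BSS} and later in \cite{CL,HXY,WZ}. These works follow the Alfv\'en waves along their characteristics, and they need the waves to be small. For the related 3-D Hasegawa--Mima model, Cao, Guo and Titi \cite{CGT} treated large data after adding a dissipation in the third direction. As far as we know, it has remained open whether large smooth solutions of the 3-D reduced MHD equations can become singular. The total energy is supercritical: the equations are invariant under $z\mapsto\lambda z(\lambda x,\lambda^2\xi,\lambda^2t)$, where $\xi$ is the coordinate along the field, and this multiplies the energy by $\lambda^{-2}$.

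For the primitive equations the corresponding question was answered by Cao and Titi \cite{CT}; see \cite{CLT,K} for later developments. Their observation is that the pressure solves a two-dimensional problem, so that an $L^p$ estimate of the velocity can be closed by two-dimensional inequalities. Guo and Huang \cite{GH} lowered the exponent from $6$ to $3$ and $4$ and passed from each estimate to the next by the Uniform Gronwall Lemma. This gave them bounds uniform in time.

We carry this method over to the reduced MHD equations with equal viscosity and resistivity. Our main results are Theorems 3.1 and 3.2 on global well-posedness, Proposition 3.3 on the absorbing set, and Theorem 3.4 on the full MHD system. The last one is in the spirit of \cite{CG,LT}.

The argument of \cite{CT,GH} needs a change at one essential point. There the Gronwall coefficient in the $L^p$ estimate is integrable in time by the energy inequality. Here the energy inequality controls the enstrophy of a wave along its own characteristic, whereas the Gronwall coefficient is the enstrophy of the opposite waves which it crosses.

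Three estimates overcome this. First, by averaging over neighboring characteristics, we bound the enstrophy of the crossing waves in weak $L^1$. Its integral is then at most $C\log K$, where $K$ is the largest enstrophy. Second, we lower the exponent of \cite{GH} to $2+s$ with $s$ small. The pressure term then carries a factor $s$, and the $L^{2+s}$ norm is bounded by a multiple of $K^{Cs^4}$. (An exponent close to $2$ and adapted to the solution was used for compressible flows by Huang and Li \cite{HL}.) Third, the enstrophy is bounded by a power of order $1/s$ of the $L^{2+s}$ norm. So $K$ is bounded by a multiple of $K^{Cs^3}$, which closes the estimate for small $s$.

Section 2 introduces the equations, and section 3 states the results. Section 4 collects notation and two lemmas. The proofs occupy sections 5, 6 and 7.

\section{The three-dimensional reduced MHD equations}

Let $x\in\T^2=(\mathbb{R}/2\pi\mathbb{Z})^2$ and $\xi\in[0,1]$. The operators $\nabla$, $\dv$ and $\Delta$ act in $x$ only. After normalizing the Alfv\'en speed and the length to $1$, the equations read
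\begin{equation}\label{rmhd}
\begin{aligned}
&\partial_tu+u\cdot\nabla u-b\cdot\nabla b-\partial_\xi b+\nabla p=\nu\Delta u+f_u,\\
&\partial_tb+u\cdot\nabla b-b\cdot\nabla u-\partial_\xi u=\nu\Delta b+f_b,\\
&\dv u=\dv b=0.
\end{aligned}
\end{equation}
Here $u,b\in\mathbb{R}^2$ are the transverse velocity and magnetic field, $p$ is the total pressure, and $\nu>0$. All vector fields in \eqref{rmhd} are divergence free and have zero mean in $x$. We impose one of two boundary conditions:
\begin{itemize}
\item[(P)] all functions are $1$-periodic in $\xi$;
\item[(L)] $u=g_0(x,t)$ at $\xi=0$ and $u=g_1(x,t)$ at $\xi=1$.
\end{itemize}
Condition (L) is the line-tied condition of Parker's model, with prescribed footpoint motions $g_0,g_1$. In case (P) we put $g_0=g_1=0$.

The Els\"asser fields $z^\pm=u\pm b$ satisfy, with $f^\pm=f_u\pm f_b$,
\begin{equation}\label{els}
\partial_tz^\pm\mp\partial_\xi z^\pm+z^\mp\cdot\nabla z^\pm+\nabla p=\nu\Delta z^\pm+f^\pm,
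\qquad z|_{t=0}=z_0,
\end{equation}
where $z=(z^+,z^-)$ and $p=(-\Delta)^{-1}\dv\dv(z^+\otimes z^-)$. Condition (L) becomes $z^++z^-=2g_j$ at $\xi=j$.

We now describe the characteristics. A \emph{ray} carries a sign $\pm$ and moves with $d\xi/dt=\mp1$. In case (P) it keeps its sign, and we label the ray $\xi=a\mp t$ by $\alpha=(\pm,a)$. In case (L) it is reflected at each end and changes its sign there. We then label rays by $\alpha\in\mathbb{R}/2\mathbb{Z}$ as follows. Let $\theta\in[-1,1)$ equal $\alpha+t$ modulo $2$. At time $t$ the ray is at $\xi=|\theta|$, with sign $-$ if $\theta\ge0$ and sign $+$ if $\theta<0$. Its reflections are one unit of time apart.

Let $\alpha^*(t)$ be the ray of opposite sign that crosses $\alpha$ at time $t$. Thus $\alpha^*(t)=(\mp,a\mp2t)$ in case (P), and $\alpha^*(t)=-\alpha-2t$ in case (L). Put $\alpha_r=(\pm,a\mp2r)$ in case (P), and $\alpha_r=\alpha+2r$ in case (L). Substitution gives the one geometric fact that we need:
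\begin{equation}\label{geo}
\text{if }\beta=\alpha^*(t),\text{ then }\beta^*(t-r)=\alpha_r,\text{ which does not depend on }t.
\end{equation}

Let $y_\alpha(t)$ be the field $z^\pm(\cdot,\xi,t)$ taken at the position and with the sign of the ray $\alpha$. Define $f_\alpha$ in the same way, and put $y_\alpha^*(t)=y_{\alpha^*(t)}(t)$. Between reflections, \eqref{els} says
\begin{equation}\label{ray}
\partial_ty_\alpha+y^*_\alpha\cdot\nabla y_\alpha+\nabla p=\nu\Delta y_\alpha+f_\alpha,
\qquad p=(-\Delta)^{-1}\dv\dv(y_\alpha^*\otimes y_\alpha).
\end{equation}
At a reflection from the end $\xi=j$ at time $\tau$,
\begin{equation}\label{jump}
y_\alpha(\tau)=2g_j(\tau)-y_\alpha(\tau-).
\end{equation}

\section{Statements of main results}

The space $V$ consists of the divergence-free fields in $H^1(\T^2)$ with zero mean, and $X=C([0,1];V)^2$; see subsection 4.1. We assume throughout that $z_0\in X$ satisfies the boundary condition at $t=0$, and that $f\in C([0,\infty);X)$ and $g_j\in C([0,\infty);V)$ are bounded. Put
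$$G=\sup_{t\ge0}\big(\|f(t)\|_X+\|g_0(t)\|_V+\|g_1(t)\|_V\big),\qquad
E=\max_{\pm,\,\xi}\|z_0^\pm(\xi)\|_{L^2(\T^2)}.$$
Strong solutions are defined in subsection 5.1. Unless stated otherwise, $C$ and $C_i$ denote constants that depend only on $\nu$.

\hd{Theorem 3.1} Under (P) or (L), problem \eqref{els} has a strong solution on $[0,\infty)$, and
$$\sup_{t\ge0}\|z(t)\|_X\le\big(3+G+\|z_0\|_X\big)^{C(1+G^2+E^2)}.$$

\hd{Theorem 3.2} The strong solution is unique, and on bounded time intervals it depends smoothly on the data. Suppose that $z_0,f,g_0,g_1$ are $C^\infty$. In case (L), suppose also that all time derivatives of $u$ at $t=0$, computed from the equations, agree with those of $g_j$ at $\xi=j$. Then $z$ is $C^\infty$ in $(x,\xi,t)$ for all $t\ge0$.

\hd{Proposition 3.3} Let $\rho=(3+G)^{C(1+G^2)}$. For every $R>0$ there is $t_0=t_0(R,G,\nu)$ such that $\|z_0\|_X\le R$ implies $\|z(t)\|_X\le\rho$ for all $t\ge t_0$.

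\smallskip
Next consider the full incompressible MHD system on $\T^2\times(\mathbb{R}/\varepsilon^{-1}\mathbb{Z})$, with guide field $\varepsilon^{-1}e_3$, viscosity $\nu+\delta$ and resistivity $\nu-\delta$. With $\nabla_3$ and $\Delta_3$ the three-dimensional operators, it reads
\begin{equation}\label{mhd}
\begin{aligned}
&\partial_tZ^\pm\mp\varepsilon^{-1}\partial_{x_3}Z^\pm+Z^\mp\cdot\nabla_3Z^\pm+\nabla_3P=\nu\Delta_3Z^\pm+\delta\Delta_3Z^\mp,\\
&\nabla_3\cdot Z^\pm=0,\qquad Z^\pm|_{t=0}=\big(z_0^\pm(x,\varepsilon x_3),0\big).
\end{aligned}
\end{equation}

\hd{Theorem 3.4} Let $z_0\in X$ be smooth and periodic in $\xi$, and let $z$ solve \eqref{els} under (P) with $f=0$. There are $\varepsilon_0,C_*>0$, depending on $\nu$ and $z_0$, with the following property. If $\varepsilon>0$ and $\varepsilon+|\delta|\le\varepsilon_0$, then \eqref{mhd} has a global smooth solution, and
$$\sup_{x,\,x_3,\,t}\big|Z^\pm(x,x_3,t)-\big(z^\pm(x,\varepsilon x_3,t),0\big)\big|\le C_*(\varepsilon+|\delta|).$$

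\hd{Remark 3.5} In Theorem 3.4 the profile $z_0$ is arbitrary. The deformation of one wave by the other during a crossing does not tend to zero with $\varepsilon$, and it may be as large as one likes.

\hd{Remark 3.6} We use the equality of viscosity and resistivity in \eqref{rmhd} to get an energy inequality on each ray. We do not settle the problem for large data and an arbitrary ratio of the two coefficients.

\section{Preliminaries}

\subsection{Some function spaces}

We write $|\cdot|_q$ for the norm of $L^q(\T^2)$. Let $V_k$ be the space of divergence-free fields in $H^k(\T^2)$ with zero mean. We set $V=V_1$, with norm $\|y\|=|\nabla y|_2\ge|y|_2$. Let $X_k=C([0,1];V_k)^2$, with the norm $\max_{\pm,\xi}\|z^\pm(\xi)\|_{V_k}$. In case (P) its elements are required to be periodic. We set $X=X_1$.

Let $\Pi$ be the Leray projection on $\T^2$ and $B(a,c)=\Pi\dv(c\otimes a)=\Pi(a\cdot\nabla c)$. For real $k\ge1$, the product maps $H^k\times H^k$ into $H^{k-1/2}$. Hence
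\begin{equation}\label{heat}
\|e^{\nu t\Delta}B(a,c)\|_{V_{k+\sigma}}\le C(k,\nu)\,t^{-3/4-\sigma/2}\|a\|_{V_k}\|c\|_{V_k},
\qquad \sigma\in\{0,\tfrac14\}.
\end{equation}

\subsection{Some lemmas}

\hd{Lemma 4.1 (Interpolation Inequality)} For $h\in H^1(\T^2)$ and $4\le q<\infty$,
$$|h|_q\le C\sqrt q\,|h|_2^{2/q}\,\|h\|_{H^1}^{1-2/q},$$
where $C$ does not depend on $q$.

\hd{Proof.} Split the Fourier series at frequency $\kappa\ge1$. The Hausdorff--Young and H\"older inequalities give
$|h|_q\le C\big(\kappa^{1-2/q}|h|_2+\sqrt q\,\kappa^{-2/q}\|h\|_{H^1}\big)$.
Take $\kappa=\|h\|_{H^1}/|h|_2$. \hfill$\Box$

\smallskip
The next lemma is the Uniform Gronwall Lemma \cite{T}, with reflections allowed.

\hd{Lemma 4.2} Let $t-t_0\le2$. Let $\varphi\ge0$ be right continuous on $[t_0,t]$ and absolutely continuous apart from at most two jumps. Suppose that $\varphi'\le a\varphi+Q$, where $a\ge0$ is integrable and $Q\ge0$ is a constant, and that $\varphi(\tau)\le2\varphi(\tau-)+Q$ at each jump. Then
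\begin{equation}\label{gr1}
\varphi(t)\le C\big(\varphi(t_0)+Q\big)\exp\int_{t_0}^ta .
\end{equation}
If $t_0=t-R$, then also
\begin{equation}\label{gr2}
\varphi(t)\le C\Big(\frac1R\int_{t-R}^t\varphi+Q\Big)\exp\int_{t-R}^ta .
\end{equation}

\hd{Proof.} Apply the Gronwall inequality between the jumps to get \eqref{gr1}. Then average over the starting time to get \eqref{gr2}. \hfill$\Box$

\section{Global existence of strong solutions}

\subsection{Local existence of strong solutions}

\hd{Definition 5.1} A strong solution on $[0,\mathcal T]$ is a function $z\in C([0,\mathcal T];X)$ that satisfies the initial and boundary conditions and has the following property. On every ray and between reflections, $y_\alpha$ belongs to $L^2_tV_2\cap H^1_tV_0$ and solves \eqref{ray}.

\smallskip
Let $t_i\in(0,t]$ be the reflection times of a ray $\alpha$, and let $j_i$ be the corresponding ends. Let $n(\tau)$ be the number of the $t_i$ in $(\tau,t]$. By \eqref{ray} and \eqref{jump}, a strong solution satisfies
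\begin{align*}
y_\alpha(t)={}&(-1)^{n(0)}e^{\nu t\Delta}y_\alpha(0)+2\sum_i(-1)^{n(t_i)}e^{\nu(t-t_i)\Delta}g_{j_i}(t_i)\\
&+\int_0^t(-1)^{n(\tau)}e^{\nu(t-\tau)\Delta}\big(f_\alpha-B(y_\alpha^*,y_\alpha)\big)(\tau)\,d\tau .
\end{align*}
We write this as
\begin{equation}\label{mild}
z=\mathcal L(z_0,f,g)-\mathcal B(z,z),
\end{equation}
with $\mathcal L$ linear and $\mathcal B$ bilinear.

The right side is continuous in $(\xi,t)$. For the integral this follows from \eqref{heat} and dominated convergence. For the other terms, the only point to check is when a reflection time passes through $0$. There the two expressions agree because $z_0$ satisfies the boundary condition. The right side also satisfies the boundary condition, by construction. Finally, \eqref{heat} gives
\begin{equation}\label{volt}
\|\mathcal B(a,c)(t)\|_{X_{k+\sigma}}\le C(k,\nu)\int_0^t(t-\tau)^{-3/4-\sigma/2}\|a(\tau)\|_{X_k}\|c(\tau)\|_{X_k}\,d\tau .
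\end{equation}

\hd{Proposition 5.2} There is a strong solution on an interval whose length is bounded below in terms of $\nu$ and $\|z_0\|_X+G$.

\hd{Proof.} By \eqref{volt} with $k=1$ and $\sigma=0$, the contraction principle solves \eqref{mild} in $C([0,\mathcal T];X)$ for such a $\mathcal T$. Fix a ray and regard \eqref{ray} as a linear equation for $y_\alpha$. The drift $y_\alpha^*$ is bounded in $L^4$, and
$$|y_\alpha^*\cdot\nabla y|_2\le C|y_\alpha^*|_4\|y\|^{1/2}|\Delta y|_2^{1/2}.$$
So between reflections the linear equation has a solution in $L^2_tV_2\cap H^1_tV_0$. By \eqref{heat} its integral form has only one solution bounded in $V$. Hence this solution is $y_\alpha$. \hfill$\Box$

\subsection{A priori estimates}

Let $z$ be a strong solution on $[0,\mathcal T_*)$. Put
$$Y_\alpha=\|y_\alpha\|^2,\qquad Y_\alpha^*=\|y_\alpha^*\|^2,\qquad K(t)=\max\{3,\|z(t)\|_X^2\}.$$
We drop the index $\alpha$ when the ray is fixed.

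\hd{$L^2$ estimates along a ray.} Testing \eqref{ray} with $y$ gives
$$\frac12\frac{d}{dt}|y|_2^2+\nu Y\le G|y|_2 .$$
At a reflection, $|y|_2$ increases by at most $2G$. Since $Y\ge|y|_2^2$ and the reflections are one unit apart,
\begin{equation}\label{l2}
|y_\alpha(t)|_2\le e^{-\nu t}E+CG .
\end{equation}
Integrating the differential inequality, we find a number $M=C(1+G^2+E^2)\ge3$ such that
\begin{equation}\label{M}
G^2+|y_\alpha(t)|_2^2+\int_IY_\alpha\le M
\end{equation}
for all $\alpha$, all $t$, and all intervals $I\subset[0,\mathcal T_*)$ of length at most $2$.

\hd{Weak $L^1$ estimates for the crossing waves.} We test \eqref{ray} with $-\Delta y$. Since $\dv y^*=0$, integration by parts and Lemma 4.1 give
$$\Big|\int_{\T^2}(y^*\cdot\nabla y)\cdot\Delta y\Big|\le\|y^*\|\,|\nabla y|_4^2\le C\|y^*\|\,\|y\|\,|\Delta y|_2 .$$
Therefore $Y'\le CY^*Y+CM$. At a reflection, $Y(\tau)\le2Y(\tau-)+8M$. By \eqref{gr2} and \eqref{M}, every ray $\beta$ satisfies
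\begin{equation}\label{smooth}
Y_\beta(t)\le\frac{CM}{R}\exp\Big(C\int_0^RY_\beta^*(t-r)\,dr\Big),\qquad 0<R\le\min\{1,t\}.
\end{equation}

Now fix a ray $\alpha$, an interval $I\subset[0,\mathcal T_*)$ of length at most $2$, and $R\in(0,1]$. For $t\in I$ with $t\ge R$, apply \eqref{smooth} to $\beta=\alpha^*(t)$. By \eqref{geo},
$$Y_\alpha^*(t)\le\frac{CM}{R}\,e^{C\Phi(t)},\qquad\text{where}\quad\Phi(t)=\int_0^RY_{\alpha_r}(t-r)\,dr .$$
The ray $\alpha_r$ does not depend on $t$. So Fubini's theorem and \eqref{M}, applied to each $\alpha_r$, give
$$\int_{I\cap[R,\infty)}\Phi(t)\,dt\le RM .$$
Thus $\Phi\le1$ outside a set of measure at most $RM$. We add to this set the times $t<R$, and obtain a constant $C_1\ge1$ such that
$$\big|\{t\in I:\ Y_\alpha^*(t)>C_1M/R\}\big|\le2RM .$$
Equivalently,
$$\big|\{t\in I:\ Y_\alpha^*(t)>\lambda\}\big|\le\frac{2C_1M^2}{\lambda}\qquad\text{for }\lambda\ge C_1M .$$
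We have $Y_\alpha^*\le\sup_IK$ on $I$. Integration in $\lambda$ therefore yields, for every ray,
\begin{equation}\label{log}
\int_IY_\alpha^*\le CM^2\log\sup_IK .
\end{equation}

\hd{$L^{2+s}$ estimates along a ray.} Let $0<s\le1$ and $m=2+s$. All constants below are independent of $s$. Put
$$N=|y|_m,\qquad D=\int_{\T^2}|y|^s|\nabla y|^2 .$$
We test \eqref{ray} with $|y|^sy$. The transport term vanishes. Since $\dv y=0$, the pressure term is $\int p\,y\cdot\nabla|y|^s$. Hence
\begin{equation}\label{lm}
\frac1m\frac{d}{dt}N^m+\nu D\le s\int_{\T^2}|p|\,|y|^s|\nabla y|+CGN^{m-1}.
\end{equation}
Define $\ell\in[2,12/5]$ by
$$\frac1\ell=\frac14+\frac1{2m}=\frac12-\frac s{4m}.$$
The Calder\'on--Zygmund inequality on $\T^2$ gives $|p|_\ell\le C|y^*|_4|y|_{2m}$. Lemma 4.1, applied to $h=|y|^{m/2}$, gives
$$|y|_{2m}^{m/2}=|h|_4\le CN^{m/4}(N^m+D)^{1/4}.$$
By the H\"older and Young inequalities,
\begin{align*}
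s\int_{\T^2}|p|\,|y|^s|\nabla y|&\le s\,|p|_\ell\,|y|_{2m}^{s/2}D^{1/2}
\le Cs\,|y^*|_4N^{m/4}(N^m+D)^{3/4}\\
&\le\nu D+C\big(1+s^4|y^*|_4^4\big)N^m .
\end{align*}
Lemma 4.1 and \eqref{M} give $|y^*|_4^4\le CMY^*$. So \eqref{lm} implies
\begin{equation}\label{N}
N'\le C\big(1+s^4MY^*\big)N+CM^{1/2}.
\end{equation}
At a reflection, $N$ increases by at most $CM^{1/2}$.

Fix $t<\mathcal T_*$ and put
$$\bar K=\sup\{K(\tau):\ \max\{0,t-2\}\le\tau\le t\},\qquad
M_t=\begin{cases}M+K(0),&t<2,\\ M,&t\ge2.\end{cases}$$
If $t\ge2$, then by \eqref{M} each ray has a time $t_0\in(t-2,t-1)$ with $Y(t_0)\le M$. If $t<2$, take $t_0=0$. In both cases $N(t_0)\le CM_t^{1/2}$. We apply \eqref{gr1} to \eqref{N} and use \eqref{log}. This gives, for every ray $\alpha$,
\begin{equation}\label{Nb}
|y_\alpha(\tau)|_m\le\mathcal N:=CM_t^{1/2}\,\bar K^{\,C_2s^4M^3},\qquad\max\{0,t-1\}\le\tau\le t .
\end{equation}
Since this holds for all rays, it holds for $y_\alpha^*$ as well.

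\hd{$H^1$ estimates along a ray.} Let $q=2m/s$, so that $1/m+1/q=1/2$ and $6\le q\le6/s$. We test \eqref{ray} with $-\Delta y$ once more. On the time interval in \eqref{Nb}, Lemma 4.1 and Young's inequality give
\begin{align*}
\Big|\int_{\T^2}(y^*\cdot\nabla y)\cdot\Delta y\Big|&\le\mathcal N|\nabla y|_q|\Delta y|_2
\le C\sqrt q\,\mathcal N\,Y^{1/q}|\Delta y|_2^{2-2/q}\\
&\le\frac\nu2|\Delta y|_2^2+\big(C\sqrt q\,\mathcal N\big)^qY .
\end{align*}
Hence $Y'\le\Lambda Y+CM$ on that interval, where
$$\Lambda=\Big(\frac{CM_t}{s}\Big)^{3/s}\bar K^{\,6C_2s^3M^3}\ge1 .$$
If $t\ge1/\Lambda$, we use \eqref{gr2} with $R=1/\Lambda$. If $t<1/\Lambda$, we use \eqref{gr1} with $t_0=0$. In both cases $Y_\alpha(t)\le CM_t\Lambda$ for every ray.

We now choose
$$s=\frac{\min\{1,(12C_2)^{-1/3}\}}{M},$$
so that the exponent of $\bar K$ in $\Lambda$ is at most $1/2$. Since $M_t\ge M\ge3$, we arrive at the main estimate
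\begin{equation}\label{main}
K(t)\le M_t^{\,CM}\Big(\sup_{\max\{0,t-2\}\le\tau\le t}K(\tau)\Big)^{1/2},\qquad 0\le t<\mathcal T_* .
\end{equation}

\subsection{The global existence of strong solutions}

\hd{Proof of Theorem 3.1.} Continue the solution of Proposition 5.2 to a maximal interval $[0,\mathcal T_*)$. For $\mathcal T<\mathcal T_*$, the number $S=\sup_{[0,\mathcal T]}K$ is finite. By \eqref{main},
$S\le(M+K(0))^{CM}S^{1/2}$, and so
$$S\le\big(M+K(0)\big)^{2CM}.$$
This bound does not depend on $\mathcal T$. Proposition 5.2 then excludes $\mathcal T_*<\infty$. The stated estimate follows from $M=C(1+G^2+E^2)$ and $E\le\|z_0\|_X$. \hfill$\Box$

\section{The uniqueness and smoothness of strong solutions}

\hd{Proof of Theorem 3.2.} Let $z_1,z_2$ be strong solutions on $[0,\mathcal T]$ with the same data. By \eqref{mild}, their difference $w$ satisfies $w=-\mathcal B(z_1,w)-\mathcal B(w,z_2)$. By \eqref{volt}, the right side is a Volterra operator in $w$ with an integrable kernel. Such an operator has spectral radius zero, so $w=0$.

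Let $\mathcal D_k$ be the Banach space of data $(z_0,f,g)$ on $[0,\mathcal T]$ which are continuous with values in $V_k$ and satisfy the boundary condition at $t=0$. For data in $\mathcal D_k$, repeated use of \eqref{mild} and of \eqref{volt} with $\sigma=1/4$ shows that $z\in C([0,\mathcal T];X_k)$. The map
$$(z,z_0,f,g)\longmapsto z+\mathcal B(z,z)-\mathcal L(z_0,f,g)$$
is a continuous polynomial on $C([0,\mathcal T];X_k)\times\mathcal D_k$. Its derivative in $z$ is the identity plus a Volterra operator, and is therefore invertible. By the implicit function theorem, the solution is a smooth function from $\mathcal D_k$ to $C([0,\mathcal T];X_k)$, for every $k\ge1$.

Now let the data be smooth and compatible. By Borel's lemma, we can extend $z$ to $-1\le t\le0$ as a smooth function with values in $X$, whose Taylor series at $t=0$ is the one computed from \eqref{els}. For $t<0$, define $f$ by \eqref{els} and, in case (L), define $g_j$ by the boundary condition. The extended $f$ and $g_j$ are smooth across $t=0$, and the extended $z$ is a strong solution on $[-1,\infty)$.

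For $h\in(-1,0)$, the data $(z(h),f(h+\cdot),g(h+\cdot))$ depend smoothly on $h$ in every $\mathcal D_k$. Hence so does the solution $z(h+\cdot)$ in $C([0,\mathcal T];X_k)$. As $\mathcal T$ and $k$ are arbitrary, $z$ is smooth in $t$ with values in every $X_k$. It is also continuously differentiable along the rays. So $\partial_\xi z$ exists and is given by \eqref{els}. Differentiating that formula repeatedly gives all the remaining derivatives. \hfill$\Box$

\section{The absorbing set and the full MHD system}

\hd{Proof of Proposition 3.3.} By \eqref{l2} there is $t_1=t_1(R,\nu)$ such that $|y_\alpha(t_1)|_2\le1+CG$ for all rays. We take $t_1$ as the initial time in subsection 5.2, and may then use $M=C(1+G^2)$. Put $a_n=\sup_{t\ge t_1+2n}K(t)$. By Theorem 3.1, $a_0$ is bounded in terms of $R$, $G$ and $\nu$. By \eqref{main},
$$a_{n+1}\le M^{CM}a_n^{1/2},\qquad\text{and so}\qquad a_n\le M^{2CM}a_0^{\,2^{-n}} .$$
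It remains to choose $n$ so large that $a_0^{\,2^{-n}}\le2$. \hfill$\Box$

\hd{Proof of Theorem 3.4.} In this proof, constants may depend on $z_0$, but not on $\varepsilon$ or $\delta$. Let $[\,\cdot\,]_k$ be the $H^k$ norm in $(x,\xi)\in\T^2\times(\mathbb{R}/\mathbb{Z})$, taken over both signs.

We first show that $z$ decays. Theorem 3.1, together with \eqref{mild} and \eqref{volt} on the intervals $[t-1,t]$, bounds $z$ in $X_{5/4}$ uniformly in time. By \eqref{l2} with $G=0$ and interpolation, $\|z(t)\|_{L^\infty}\to0$. The Moser product inequality and the Poincar\'e inequality in $x$ give
$$\frac12\frac d{dt}[z]_5^2+\nu[\nabla z]_5^2\le C[z^+\otimes z^-]_5[\nabla z]_5\le C\|z\|_{L^\infty}[\nabla z]_5^2 .$$
Since $z$ is smooth, it follows that $[z(t)]_5+[p(t)]_5\le Ce^{-ct}$ for some $c>0$.

Put $\xi=\varepsilon x_3$, $\nabla_\varepsilon=(\nabla,\varepsilon\partial_\xi)$ and $\Delta_\varepsilon=\Delta+\varepsilon^2\partial_\xi^2$. We regard $z^\pm$ as vectors in $\mathbb{R}^3$ with third component zero. Assume $\varepsilon\le1$ and $|\delta|\le\nu/4$. Let $Z$ be the local smooth solution of \eqref{mhd}, and put $W=Z-z$. Then $W(0)=0$, $\nabla_\varepsilon\cdot W^\pm=0$, and
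\begin{multline}\label{W}
\partial_tW^\pm\mp\partial_\xi W^\pm-\nu\Delta_\varepsilon W^\pm-\delta\Delta_\varepsilon W^\mp+\nabla_\varepsilon(P-p)\\
=-W^\mp\cdot\nabla_\varepsilon W^\pm-z^\mp\cdot\nabla_\varepsilon W^\pm-W^\mp\cdot\nabla_\varepsilon z^\pm+F^\pm ,
\end{multline}
where
$$F^\pm=\nu\varepsilon^2\partial_\xi^2z^\pm+\delta\Delta_\varepsilon z^\mp-\varepsilon(\partial_\xi p)e_3,
\qquad[F]_3\le C(\varepsilon+|\delta|)e^{-ct}.$$

We take the $H^3$ inner product of \eqref{W} with $W^\pm$ and use that $H^3$ is an algebra. Only the cubic term needs care. Let $\overline W$ be the mean of $W$ in $x$, so that $[W-\overline W]_3\le[\nabla W]_3$. The third component of $\overline W^\pm$ is independent of $\xi$ by incompressibility. It vanishes, because the mean of $Z^\pm$ over the whole domain is conserved. Thus $\overline W^\mp\cdot\nabla_\varepsilon W^\pm$ has zero mean in $x$, and it is orthogonal to $\overline W^\pm$. Each remaining part of the cubic term contains a factor $W-\overline W$. Therefore
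$$\big|(W^\mp\cdot\nabla_\varepsilon W^\pm,W^\pm)_{H^3}\big|\le C[W]_3[\nabla_\varepsilon W]_3^2 .$$
We estimate the other terms by Young's inequality and obtain
$$\frac d{dt}[W]_3^2+\big(\nu-C[W]_3\big)[\nabla_\varepsilon W]_3^2\le Ce^{-ct}\big([W]_3^2+(\varepsilon+|\delta|)^2\big).$$
As long as $C[W]_3\le\nu$, the Gronwall inequality gives $[W]_3\le C'(\varepsilon+|\delta|)$. If $\varepsilon+|\delta|$ is small, a continuity argument shows that this bound holds on the whole interval of existence. So $Z$ stays bounded in $H^3$ and is global and smooth. The stated estimate follows from $H^3\subset L^\infty$. \hfill$\Box$

\begin{thebibliography}{99}\small
\bibitem{BSS} C. Bardos, C. Sulem and P.-L. Sulem, Longtime dynamics of a conductive fluid in the presence of a strong magnetic field, Trans. Amer. Math. Soc. 305 (1988).
\bibitem{BC} N. Besse and C. Cheverry, Singular limits of anisotropic weak solutions to compressible magnetohydrodynamics, arXiv preprint.
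\bibitem{CL} Y. Cai and Z. Lei, Global well-posedness of the incompressible magnetohydrodynamics, Arch. Ration. Mech. Anal. 228 (2018).
\bibitem{CGT} C. Cao, Y. Guo and E. S. Titi, Global strong solutions for the three-dimensional Hasegawa--Mima model with partial dissipation, J. Math. Phys. 59 (2018).
\bibitem{CLT} C. Cao, J. Li and E. S. Titi, Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion, Comm. Pure Appl. Math. 69 (2016).
\bibitem{CT} C. Cao and E. S. Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics, Ann. of Math. 166 (2007).
\bibitem{CG} J.-Y. Chemin and I. Gallagher, Large, global solutions to the Navier--Stokes equations, slowly varying in one direction, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{GS} P. Goldreich and S. Sridhar, Toward a theory of interstellar turbulence. II. Strong Alfv\'enic turbulence, Astrophys. J. 438 (1995).
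\bibitem{Gu} H. Guillard, The mathematical theory of reduced MHD models for fusion plasmas, arXiv preprint (2015).
\bibitem{GH} B. Guo and D. Huang, Long-time dynamics for the 3-D viscous primitive equations of large-scale moist atmosphere, arXiv preprint (2007).
\bibitem{HXY} L.-B. He, L. Xu and P. Yu, On global dynamics of three dimensional magnetohydrodynamics: nonlinear stability of Alfv\'en waves, Ann. PDE 4 (2018).
\bibitem{HL} X. Huang and J. Li, Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier--Stokes system with vacuum and large initial data, J. Math. Pures Appl. 106 (2016).
\bibitem{KP} B. B. Kadomtsev and O. P. Pogutse, Nonlinear helical perturbations of a plasma in the tokamak, Sov. Phys. JETP 38 (1974).
\bibitem{K} T. Kashiwabara, Single exponential $H^1$-upper bounds for the primitive equations, arXiv:2601.09183.
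\bibitem{LT} J. Li and E. S. Titi, The primitive equations as the small aspect ratio limit of the Navier--Stokes equations: rigorous justification of the hydrostatic approximation, J. Math. Pures Appl. 124 (2019).
\bibitem{LS} D. W. Longcope and R. N. Sudan, Evolution and statistics of current sheets in coronal magnetic loops, Astrophys. J. 437 (1994).
\bibitem{P} E. N. Parker, Topological dissipation and the small-scale fields in turbulent gases, Astrophys. J. 174 (1972).
\bibitem{RVED} A. F. Rappazzo, M. Velli, G. Einaudi and R. B. Dahlburg, Nonlinear dynamics of the Parker scenario for coronal heating, Astrophys. J. 677 (2008).
\bibitem{ST} M. Sermange and R. Temam, Some mathematical questions related to the MHD equations, Comm. Pure Appl. Math. 36 (1983).
\bibitem{S} H. R. Strauss, Nonlinear, three-dimensional magnetohydrodynamics of noncircular tokamaks, Phys. Fluids 19 (1976).
\bibitem{T} R. Temam, Infinite-Dimensional Dynamical Systems in Mechanics and Physics, 2nd ed., Springer, 1997.
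\bibitem{WZ} D. Wei and Z. Zhang, Global well-posedness of the MHD equations in a homogeneous magnetic field, Anal. PDE 10 (2017).
\end{thebibliography}

\end{document}
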